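# Exact realization of the Mandelbrot cactus and the Mandelbrot set in coupled autonomous polynomial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaeva and Kuznetsov (arXiv:nlin/0509013) found numerically that coupled autonomous oscillators with synchronized phases can display sets resembling the Mandelbrot set. We give an exact realization. It is an explicit polynomial system in $\mathbb R^9$, made of two identical subsystems and a common phase unit, in which the complex parameter $c$ enters additively. In its working domain the system has a periodic orbit if and only if $z^2+c$ has an attracting cycle. This orbit is unique, is exponentially stable, and makes as many turns as the period of the cycle. Every leaf of the Mandelbrot cactus, however small, is thus reproduced without distortion by one system. The mechanism is a feedback that slows the phase according to the sensitivity of the current orbit. For a second polynomial system, the domain of bounded motion is exactly the Mandelbrot set.

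## 1. Introduction

The basic model of complex analytic dynamics (CAD) is the map
$$
z\mapsto f(z)=z^2+c. \tag{1}
$$
The points with bounded orbits form the filled Julia set $K_c$, whose boundary is the Julia set $J_c$. The Mandelbrot set $M$ consists of the parameters with $0\in K_c$. Let $\mathcal C_n$ be the set of parameters for which $f$ has an attracting cycle of exact period $n$, that is, a cycle with multiplier of modulus less than 1. Following [5], we call $\mathcal C=\bigcup_n\mathcal C_n$ the Mandelbrot cactus. We use these classical facts [1]:

- $K_c$ lies in the disc $|z|\le\max(2,|c|)$, and $M$ lies in the disc $|c|\le2$;
- $f$ has at most one attracting cycle; if it has one, then $c\in M$ and the basin of the cycle is the interior of $K_c$;
- $\partial M\subset\overline{\mathcal C}\subset M$ and $\mathbb C\setminus M$ is connected, so the cactus determines $M$.

Beck [2] proposed a physical setting for these objects. Isaeva, Kuznetsov and Ponomarenko [3] observed them in an electronic model of two coupled logistic maps, and periodically driven oscillators were treated in [4]. Autonomous flows were taken up by Isaeva and Kuznetsov in [5]. Their complexified Rössler system did not show the Mandelbrot set. Pictures resembling it appeared once the phases of the subsystems were synchronized, by truncation, by extra coupling, or by making time complex. They left the problem for autonomous flows open, and suggested that the set might be found only on a surface in a larger parameter space.

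Later, Isaeva, Kuznetsov and Osbaldestin [6] obtained (1) approximately from two alternately excited non-autonomous oscillators. They also found that the errors of the approximation destroy the fine structure of the cactus. Bamón, Kiwi and Rivera-Letelier [7] constructed smooth flows that reduce exactly to a planar map of degree two, but that map is not conformal.

Our goal is to remove the approximation while keeping the equations autonomous and polynomial. We iterate the map with two alternately updated registers. This device is due to Branicky [8], and its polynomial form to Graça, Campagnolo and Buescu [9], who remove the errors by rounding to integers. Rounding is not available for (1), and any fixed error may be fatal for sufficiently small leaves. The new ingredient is that the system measures the sensitivity of its orbit and selects its own accuracy. To our knowledge, Theorem 1 gives the first polynomial flow whose domain of stable periodic motion is exactly the cactus.

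In Section 2 we show that an approximate orbit of bounded sensitivity certifies a true attracting cycle. In Section 3 we construct the two flows and prove the results.

## 2. From the quadratic map to coupled maps with a sensitivity variable

In the variables $x_{1,2}=\operatorname{Re}z\pm\operatorname{Im}z$, $c_{1,2}=\operatorname{Re}c\pm\operatorname{Im}c$, the map (1) becomes the pair of coupled quadratic maps of [3, 5]:
$$
x_k\mapsto x_k^2+c_k-\tfrac12(x_1-x_2)^2,\qquad k=1,2. \tag{2}
$$
We add a real variable $E$ obeying the discrete Lyapunov equation
$$
E\mapsto 4|z|^2E+1,
$$
which records how strongly past errors are amplified. Along an attracting cycle $\zeta_j$, $j\in\mathbb Z/n\mathbb Z$, this equation has the periodic solution
$$
\sigma_j=1+\sum_{k\ge1}|f'(\zeta_{j-1})\cdots f'(\zeta_{j-k})|^2 . \tag{3}
$$
Put $\sigma=\max_j\sigma_j$. The next lemma is a shadowing argument whose constants do not depend on the period.

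**Lemma 1.** *There is an absolute constant $b_0$ with the following property. Let $b\ge b_0$, and let $z_j\in\mathbb C$ and $E_j\in[1,b]$, $0\le j\le b^{12}$, satisfy*
$$
|z_{j+1}-f(z_j)|\le b^{-4},\qquad E_{j+1}\ge4|z_j|^2E_j+\tfrac12 .
$$
*Then $f$ has an attracting cycle. Its period is at most $b^{12}$, it has $\sigma\le8b$, and some $z_i$ lies within $b^{-5/2}$ of it.*

*Proof.* The second inequality gives $|z_j|\le\sqrt b$, except possibly at the last index, and
$$
\sqrt{E_{j+1}}-2|z_j|\sqrt{E_j}\ge\frac1{4\sqrt b}.
$$
Let $\Delta_j$ be the closed disc with centre $z_j$ and radius $d_j=b^{-3}\sqrt{E_j}$. For $z\in\Delta_j$ and large $b$,
$$
|f(z)-z_{j+1}|\le2|z_j|d_j+d_j^2+b^{-4}\le d_{j+1}-\tfrac18b^{-7/2}. \tag{4}
$$

Cover $\{|z|\le\sqrt b\}\times[1,b]$ by $O(b^{11})$ cells of diameter $b^{-4}$ in $z$ and length $b^{-1}$ in $E$. Two indices $i<k$ fall in the same cell, so $|z_i-z_k|+|d_i-d_k|\le2b^{-4}$. By (4), $f^{k-i}$ maps $\Delta_i$ into its interior. By the Schwarz lemma it has an attracting fixed point $\zeta_i\in\Delta_i$. The orbit of this point satisfies $\zeta_j\in\Delta_j$ for $i\le j\le k$.

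Since $|\zeta_j|\le2$, we have $|\zeta_j|^2-|z_j|^2\le4b^{-5/2}$. Hence
$$
4|\zeta_j|^2E_j\le E_{j+1}-\tfrac12+16b^{-3/2}\le E_{j+1}-\tfrac14 .
$$
Extend $\tilde E_j=8E_j$, $i\le j<k$, periodically. As $|E_i-E_k|\le1/b$, the inequality $4|\zeta_j|^2\tilde E_j+1\le\tilde E_{j+1}$ holds for all $j$. Iterating it bounds every partial sum of (3) by $\tilde E_j\le 8b$. ∎

Applying the lemma to the attracting cycle itself, with $b=\max(\sigma,b_0)$, gives
$$
n\le C\sigma^{12}. \tag{5}
$$

From now on we fix $R\ge2$ and assume $|c|\le R$. The letter $C$ denotes constants depending only on $R$. In particular, they are independent of $c$, of $n$, and of the coefficient $N$ introduced below.

## 3. Coupled autonomous polynomial systems

### 3.1. System with a controlled common phase

Let $p,q,w,U,V$ be real and $u,v$ complex. With the abbreviations $H=w^2-q^2$ and $\chi=1-p^2-q^2$, consider
$$
\begin{aligned}
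\dot u&=w(w+q)^6\,(v^2+c-u), & \dot v&=w(w-q)^6\,(u-v),\\
\dot U&=w(w+q)^6\,(4|v|^2V+1-U), & \dot V&=w(w-q)^6\,(U-V),\\
\dot p&=wH\,(p\chi-q), & \dot q&=wH\,(q\chi+p),\\
\dot w&=qH\,(q\chi+p)+\tfrac12H^3\,(1-NHV^{40}).
\end{aligned} \tag{6}
$$
This is a polynomial vector field on $\mathbb R^9$. After the substitution used in (2), the first line consists of two identical, symmetrically coupled real subsystems:
$$
\dot u_k=w(w+q)^6\bigl[v_k^2+c_k-u_k-\tfrac12(v_1-v_2)^2\bigr],\qquad
\dot v_k=w(w-q)^6(u_k-v_k).
$$
They act on the common unit $(U,V,p,q,w)$ only through $4|v|^2=2(v_1^2+v_2^2)$.

Differentiation gives $\dot H=wH^3(1-NHV^{40})$. It follows that the working domain
$$
\Omega=\{w>|q|,\ (p,q)\ne(0,0),\ U>0,\ V>0\}
$$
is forward invariant. Writing $p+iq=re^{i\theta}$, we have in $\Omega$
$$
\dot\theta=wH>0,\qquad dr/d\theta=r(1-r^2). \tag{7}
$$
We call the moments $\theta\in2\pi\mathbb Z$ *sections*, and the intervals between them *turns*.

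**Theorem 1.** *There is $N_0=N_0(R)$ such that the following holds for every $N\ge N_0$ and all $|c|\le R$.*

*(a) If $c\notin\mathcal C$, then $\Omega$ contains no nonempty compact invariant set of (6). In particular, it contains no periodic orbit.*

*(b) If $c\in\mathcal C_n$, then $\Omega$ contains exactly one nonempty compact invariant set. It is a limit cycle $\Gamma$ whose nontrivial Floquet multipliers lie inside the unit circle. It closes after exactly $n$ turns, and at successive sections $v$ lies in the immediate basins of the successive points $\zeta_j$.*

*(c) Let $c\in\mathcal C$, and let $S\subset\mathbb C\setminus J_c$ be compact. Start from $p=1$, $q=0$, $U=V=1$, $u=v=z\in S$, $w=w_0$. For all sufficiently small $w_0>0$, the trajectory tends to $\Gamma$ if $z\in K_c$ and is unbounded if $z\notin K_c$.*

One value of $N$ serves all leaves of all periods. By (c), the basin boundary in the plane of initial values $z$ tends to the Julia set as $w_0\to0$. The proof occupies Sections 3.2–3.5.

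### 3.2. One turn of the phase

We work on the invariant cylinder $r=1$, where $q=\sin\theta$. Put
$$
G=1/H,\qquad X=(u,\bar u,U),\qquad Y=(v,\bar v,V),
$$
$$
F(z,z^*,E)=(z^2+c,\ z^{*2}+\bar c,\ 4zz^*E+1).
$$
With a prime denoting $d/d\theta$, system (6) becomes
$$
X'=A\,(F(Y)-X),\qquad Y'=B\,(X-Y),\qquad G'=-1+\frac{NV^{40}}{G}, \tag{8}
$$
where $A=G(w+q)^6$, $B=G(w-q)^6$ and $w=\sqrt{q^2+1/G}$.

These equations remain holomorphic when $X,Y\in\mathbb C^3$ and $G$ are independent complex variables with $\operatorname{Re}G>0$. Solutions coming from (6) will be called *real*. We say that $G$ is *$g$-admissible* if $|G|\ge g$ and $|\arg G|\le1/10$. The norm $\|\cdot\|$ is the maximum norm.

**Lemma 2.** *There are constants $C_0,C_1$ with the following property. Let $b\ge1$ and $g\ge C_0b^5$. Suppose that $\|Y(0)\|\le b$, $\|X(0)\|\le b^3$, and $G$ is $g$-admissible on $[0,2\pi]$. Put $Y_1=F(Y(0))$ and $\delta=C_1b^9g^{-2}$. Then $\delta\le1$, the variables $X,Y$ stay bounded during the turn, and:*

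1. *$\|Y(\theta)-Y(0)\|\le\delta$ on $[0,\pi]$;*
2. *$\|Y(\theta)-Y_1\|\le\delta$ on $[\pi+g^{-1/8},2\pi]$, and $\|X(2\pi)-Y_1\|\le\delta$;*
3. *componentwise, $|Y(\theta)|\le|Y(0)|+2|Y_1|+\delta$ throughout the turn.*

*If $G$ is admissible only up to some moment, the estimates hold up to that moment.*

*Proof.* We have $|\arg(w+|q|)|\le1/20$ and $|w+|q||\ge|w|\ge\max(|q|,|H|^{1/2})$. The coefficients $A,B$ are, in one order or the other,
$$
G(w+|q|)^6\quad\text{and}\quad H^5(w+|q|)^{-6}.
$$
Both have argument at most 1 in absolute value, so their real parts are at least half their moduli. The first has modulus at least $gq^6$, and the second at most $g^{-2}$. The first is $A$ on $[0,\pi]$ and $B$ on $[\pi,2\pi]$.

If $Z'=a(T-Z)$ with $\operatorname{Re}a\ge|a|/2$, variation of constants gives, for any constant $T_0$,
$$
|Z(\theta)-T_0|\le e^{-\int_{\theta_0}^\theta\operatorname{Re}a}\,|Z(\theta_0)-T_0|+2\sup_{[\theta_0,\theta]}|T-T_0|. \tag{9}
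$$

Consider $[0,\pi]$. As long as $\|Y-Y(0)\|\le1$, (9) gives $\|X\|\le Cb^3$. Hence $\|Y-Y(0)\|\le Cb^3g^{-2}$, which is less than 1 if $C_0$ is large. The estimate therefore holds on the whole interval, and $\|F(Y)-Y_1\|\le Cb^5g^{-2}$ there. Since $\int_0^\pi\operatorname{Re}A\ge g/C$, (9) gives $\|X(\pi)-Y_1\|\le Cb^5g^{-2}$.

Consider $[\pi,2\pi]$. As long as $\|X-X(\pi)\|\le1$, (9) gives $\|Y\|\le Cb^3$, so $\|F(Y)\|\le Cb^9$. Hence $\|X-X(\pi)\|\le Cb^9g^{-2}<1$, and again this holds throughout. Now apply (9) to $Y$ with $T_0=Y_1$. This gives item 3. It also gives item 2, because
$$
\int_\pi^{\pi+g^{-1/8}}\operatorname{Re}B\ge g^{1/8}/C.\qquad∎
$$

### 3.3. The limit cycle

Let $c\in\mathcal C_n$. Define
$$
G_*=\frac Nn\sum_{j=0}^{n-1}\sigma_j^{40},\qquad
\eta=10^{-6},\qquad \rho=\frac{\eta}{80\,\sigma^{3/2}},\qquad \nu=\frac{\rho}{8\sqrt\sigma}.
$$
The number $G_*$ is the level at which the last equation of (8) balances on average. By (5),
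$$
G_*\ge N\sigma^{28}/C,\qquad n/G_*\le C/N. \tag{10}
$$
These two bounds make the construction uniform over the cactus. For $\lambda>0$ introduce the polydiscs
$$
\Pi_j(\lambda)=\{|z-\zeta_j|<\rho\sqrt{\sigma_j},\ \ |z^*-\bar\zeta_j|<\rho\sqrt{\sigma_j},\ \ |E-\sigma_j|<\lambda\sigma_j\}.
$$

**Lemma 3.** *There is a constant $C_2$ with the following property. Let $\lambda_0\ge1$, $\eta\le\lambda\le\lambda_0$ and $g\ge C_2(\lambda_0\sigma)^6$. Suppose that a turn begins with $Y\in\Pi_j(\lambda)$ and $\|X\|\le(3\lambda_0\sigma)^3$, and that $G$ is $g$-admissible during it. Then it ends with*
$$
X,Y\in\Pi_{j+1}\bigl(\lambda-\lambda/(4\sigma)\bigr),
$$
*and the first two components of $X$ and $Y$ are at distance at least $\nu$ from the boundaries of their discs. If $\lambda=\eta$ and $G$ remains $g$-admissible for $n$ turns, then over these turns*
$$
N\!\int V^{40}d\theta=2\pi nG_*(1+\varepsilon),\quad|\varepsilon|\le10^{-3},\qquad N\!\int|V|^{40}d\theta\le CnG_*. \tag{11}
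$$

*Proof.* Let $(z,z^*,E)\in\Pi_j(\lambda)$. From $\sigma_{j+1}=4|\zeta_j|^2\sigma_j+1$ we get $\sqrt{\sigma_{j+1}}-2|\zeta_j|\sqrt{\sigma_j}\ge1/(2\sqrt\sigma)$. Therefore
$$
|f(z)-\zeta_{j+1}|\le2|\zeta_j|\rho\sqrt{\sigma_j}+\rho^2\sigma\le\rho\sqrt{\sigma_{j+1}}-2\nu, \tag{12}
$$
and likewise for $z^*$. Also $|zz^*-|\zeta_j|^2|\le5\rho\sqrt\sigma$, so
$$
|4zz^*E+1-\sigma_{j+1}|\le\lambda(\sigma_{j+1}-1)+20\rho\sigma^{3/2}(1+\lambda)\le\lambda\sigma_{j+1}-\lambda/2 .
$$
Apply Lemma 2 with $b=3\lambda_0\sigma$. For large $C_2$ its error satisfies $\delta\le\nu<\lambda/4$. This proves the first assertion.

Now let $\lambda=\eta$. By Lemma 2, $V$ equals $\sigma_j$ with relative error at most $2\eta$ on the first half of the turn. It equals $\sigma_{j+1}$ with the same relative error on the second half, apart from an interval of length $g^{-1/8}$. On that interval $|V|\le C(\sigma_j+\sigma_{j+1})$. Summing over $j$ and increasing $C_2$ if necessary gives (11). ∎

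We now construct $\Gamma$. Consider the complex domain of initial data
$$
D=\{X\in\Pi_0(\eta),\ Y\in\Pi_0(\eta),\ |G-G_*|<G_*/20\}.
$$
As long as $|G-G_*|\le G_*/11$, the variable $G$ is $(G_*/2)$-admissible. By (10), Lemma 3 then applies with $\lambda_0=1$ when $N$ is large. The last equation of (8) and the bounds on $|V|$ give
$$
|G(\theta)-G(0)|\le Cn\le CG_*/N\qquad(0\le\theta\le 2\pi n).
$$
So $G$ cannot reach the boundary $|G-G_*|=G_*/11$, and the map over $n$ turns is defined and holomorphic on $D$.

Put $x=G(0)/G_*-1$ and $\mu=2\pi n/G_*<1$. By (11), after $n$ turns $x$ is replaced by
$$
x+\mu\Bigl(\frac{1+\varepsilon'}{1+x}-1\Bigr)=(1-\mu)x+\mu\,\frac{x^2+\varepsilon'}{1+x},\qquad|\varepsilon'|\le2\cdot10^{-3}.
$$
The modulus of this number is at most $(1-\mu)/20+\mu/100<1/20$. Together with Lemma 3, this shows that $D$ is mapped into a compact subset of itself.

By the Earle–Hamilton theorem [11], a holomorphic map of a bounded domain into a compact subset of that domain has a unique fixed point, and its iterates converge uniformly to this point. Cauchy's estimates then place all eigenvalues at the fixed point inside the unit circle. Real data remain real, so the fixed point is real and determines a periodic orbit $\Gamma\subset\Omega$. The equation for $r$ in (7) is independent of the others and contributes the remaining multiplier $e^{-4\pi n}$.

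By (12), $f^n$ maps the disc $|z-\zeta_j|<\rho\sqrt{\sigma_j}$ into a compact subset of itself. Hence this disc lies in the immediate basin of $\zeta_j$, and the $n$ discs are disjoint. Therefore $\Gamma$ closes after exactly $n$ turns.

**Lemma 4.** *A real solution on the cylinder tends to $\Gamma$ in each of the following cases:*

*(i) at some section it satisfies the initial conditions of Lemma 3, and $G\ge g$ from then on;*

*(ii) at some section $X,Y\in\Pi_j(\eta)$ and $G\ge G_*$.*

*Proof.* In case (i), Lemma 3 brings $X,Y$ into $\Pi_0(\eta)$ after finitely many turns. Divide the subsequent motion into blocks of $n$ turns, and let $G_0$ be the value of $G$ at the start of a block. By (8),
$$
G'\ge-1,\qquad (G^2)'=2(NV^{40}-G). \tag{13}
$$
Within the block, (11) and (13) give $G_0-2\pi n\le G\le G_0+\sqrt{CnG_*}$. By (10), $|G-G_0|\le10^{-3}G_*$ for large $N$. The increment of $G^2$ over the block is therefore
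$$
4\pi n\,(G_*-G_0+\varepsilon''G_*),\qquad|\varepsilon''|\le2\cdot10^{-3}.
$$
If $|G_0-G_*|\ge G_*/20$, then $G^2$ moves toward $G_*^2$ by at least $nG_*/2$, while $G$ moves by at most $10^{-3}G_*$. Hence the solution enters $D$.

In case (ii), use the same argument with $g=G_*/2$. The first block starts with $G\ge0.9\,G_*$. A block starting in this way has $G\ge g$ throughout, since $G'\ge-1$. By the increment formula it ends with $G\ge0.9\,G_*$ again. ∎

### 3.4. Absence of other regimes

Let $|c|\le R$ be arbitrary, and let $\Lambda\subset\Omega$ be a nonempty compact invariant set. We show that $c\in\mathcal C$ and $\Lambda=\Gamma$. This proves (a) and completes (b).

By (7), $\theta$ runs over the whole real line along every orbit in $\Lambda$, and $r=1$ on $\Lambda$. If $a\ge\text{const}>0$, a solution of $Z'=a(T-Z)$ that is bounded on the whole line is a weighted mean of past values of $T$:
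$$
Z(\theta)=\int_{-\infty}^\theta a(s)\,e^{-\int_s^\theta a}\,T(s)\,ds. \tag{14}
$$
Applied to $U$ and then to $V$, this gives $U,V\ge1$. Consequently $|v^2+c|\le R(4|v|^2V+1)$. The variables $u,U$ have the same weights in (14), and so do $v,V$. Thus
$$
|u|\le RU,\qquad|v|\le RV\qquad\text{on }\Lambda. \tag{15}
$$

Let $g=\min_\Lambda G$, and take an orbit attaining this minimum at $\theta=\theta_0$. There $G'=0$, so $g=NV^{40}\ge N$. Look backward along this orbit, with $\tau=\theta_0-\theta\ge1$. From $G'\ge-1$ we obtain $g\le G(\theta)\le g+\tau$.

Since $V'\ge-BV\ge-CGV$, we have $V\ge V(\theta)/C$ on the interval $[\theta,\theta+1/(g+\tau)]$. Integrating the second relation of (13) over this interval gives
$$
\frac{N\,V(\theta)^{40}}{C\,(g+\tau)}\le(g+\tau)^2+2,\qquad\text{so}\qquad V(\theta)\le C(g+\tau)^{3/40}.
$$
By (15), $4|v|^2V+1\le C(g+\tau)^{9/40}$. The integral of $A$ over any interval of length $2\pi$ is at least 1. So, in formula (14) for $U$, the times more than $k$ turns back have total weight at most $e^{-k}$. It follows that $U(\theta)\le C(g+\tau)^{9/40}$.

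We have proved that, with $b=Cg^{3/40}$,
$$
\|Y\|\le b,\qquad\|X\|\le b^3\qquad(1\le\tau\le g).
$$
For large $N$, this range of $\tau$ contains more than $b^{12}+1$ sections, because $b^{12}=O(g^{9/10})$. Lemma 2 applies to each turn between them, with $\delta\le b^{-4}$. The values of $(v,V)$ at these sections therefore satisfy the hypotheses of Lemma 1. Hence $c\in\mathcal C$ and $\sigma\le8b$, and at one of these sections $|v-\zeta_j|\le b^{-5/2}$ for some $j$.

For large $N$ we have $b^{-5/2}<\rho$. Also $0<V\le b$, so $Y\in\Pi_j(b)$ at that section. Take $\lambda=\lambda_0=b$. Then $\|X\|\le(3\lambda_0\sigma)^3$, and $C_2(\lambda_0\sigma)^6\le Cb^{12}\le g$. Since $G\ge g$ everywhere on $\Lambda$, Lemma 4(i) shows that the orbit tends to $\Gamma$. Thus every nonempty compact invariant set in $\Omega$ contains $\Gamma$.

Suppose $\Lambda$ had a point outside $\Gamma$. The $\alpha$-limit set of that point would be a nonempty compact invariant set. It would be disjoint from $\Gamma$, because $\Gamma$ is Lyapunov stable. This is a contradiction, so $\Lambda=\Gamma$.

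### 3.5. Basins of attraction

We prove (c). Initially $G=w_0^{-2}$, and $G'\ge-1$. For each fixed $k$, Lemma 2 therefore shows that the values of $X$ and $Y$ after $k$ turns tend to $F^k(z,\bar z,1)$ as $w_0\to0$. The convergence is locally uniform in $z$, and the value of $G$ tends to infinity.

Let $z$ be in the interior of $K_c$. Its orbit tends to the cycle, and the linear recursion for $E$ then tends to its periodic solution. So $F^k(z,\bar z,1)\in\Pi_j(\eta)$ for some $k$ and $j$, and Lemma 4(ii) applies for small $w_0$.

Let $z\notin K_c$, and fix a large constant $V_0$. For a suitable $k$ and small $w_0$, the $k$-th section satisfies
$$
4\le|v|\le V,\qquad V\ge V_0,\qquad\|X\|\le V^3,\qquad G\ge V^{10}. \tag{16}
$$
We check that (16) passes to the next section. Lemma 2 applies with $b=V$ and $g=V^{10}/2$. The new values, marked by a plus, satisfy
$$
2|v|\le|v_+|\le|v|^2+3\le4|v|^2V\le V_+,\qquad\|X_+\|\le V_++2 .
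$$
On the last quarter of the turn, $V\ge V_+-2$. If $G<V_+^{10}+2$ held throughout that quarter, then by (13) $G^2$ would increase there by more than $(V_+^{10}+2)^2$, which is impossible. So $G$ reaches $V_+^{10}+2$, and it can afterwards lose at most $\pi/2$ before the turn ends.

Thus (16) persists, and $|v|$ at least doubles at every turn. Compactness of $S$ gives a common threshold for $w_0$. Theorem 1 is proved. ∎

### 3.6. System with restarts

Theorem 1 reproduces the periodic regimes. To obtain all of $M$, including its boundary, as a domain of bounded motion, we restart the iteration repeatedly with increasing accuracy. Restarts of this kind were used in analog computation by Bournez, Campagnolo, Graça and Hainry [10]. In the following version all auxiliary variables are bounded, and the equations for $u,v$ are holomorphic:
$$
\begin{aligned}
&\dot u=\alpha(v^2+c-u),\qquad \dot v=\beta(u-v)+\gamma(z-v),\qquad\dot\ell=-\ell^7,\\
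&\dot p=-4\pi\ell^4q,\qquad\dot q=4\pi\ell^4p,\qquad\dot P=-2\pi\ell^5Q,\qquad\dot Q=2\pi\ell^5P,\\
&\dot\alpha=4\alpha\,[\pi p-\ell^2(1-q)],\qquad\dot\beta=-4\beta\,[\pi p+\ell^2(1+q)],\\
&\dot\gamma=-2\gamma\,[\pi\ell Q+2\ell^2(1-P)].
\end{aligned} \tag{17}
$$
Here $c,z$ are complex parameters, and all variables other than $u,v$ are real. As before, the equations for $u,v$ split into two identical coupled subsystems. For an integer $m_0$, take the initial data
$$
u=v=z,\qquad\ell=1/m_0,\qquad p=P=\gamma=1,\qquad q=Q=0,\qquad\alpha=\beta=e^{-m_0^4}.
$$

**Theorem 2.** *Let $m_0$ be sufficiently large, depending only on $R$. For $|c|\le R$, this solution of (17) exists and is bounded for all $t\ge0$ if and only if $z\in K_c$. For $z=0$ and any $c\in\mathbb C$, it does so if and only if $c\in M$.*

*Proof.* Put $s=\ell^{-2}$, so that $dt=\frac12s^2\,ds$. Differentiation verifies that
$$
p+iq=e^{2\pi is},\qquad P+iQ=e^{2\pi i\sqrt s},
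$$
$$
\alpha=e^{-s^2(1-q)},\qquad\beta=e^{-s^2(1+q)},\qquad\gamma=e^{-s^2(1-P)}.
$$
For each integer $k$, consider three windows of $s$:

- on $[k+\frac18,k+\frac12]$, call $\alpha$ active;
- on $[k+\frac12,k+\frac78]$, call $\beta$ active;
- on $[k+\frac78,k+\frac98]$, call $\gamma$ active if $k+1$ is a square, and nothing active otherwise.

When inactive, $\alpha$ and $\beta$ are at most $e^{-s^2/4}$. When $\gamma$ is inactive, the distance $d$ from $\sqrt s$ to the integers is at least $1/(24\sqrt s)$. Then $1-P\ge8d^2$ gives $\gamma\le e^{-s/72}$. An active coefficient exceeds a positive constant on an $s$-interval of length $1/k$ around its maximum. Hence there is $\kappa>0$ such that, for large $k$, the time integral over a window is at least $\kappa k$ for the active coefficient and at most $e^{-\kappa k}$ for the others.

Suppose $|u|,|v|\le L$. By variation of constants, the three windows perform the assignments
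$$
u\leftarrow v^2+c,\qquad v\leftarrow u,\qquad v\leftarrow z\ \text{ (or nothing)},
$$
with errors $O(e^{-\kappa k})$, where the constant depends on $L,c,z$. Inside a window, each variable stays within such an error of the segment joining its old and new values. The initial half-window changes $u,v$ only by such an error. So the values $v_{m,j}$ of $v$ at $s=m^2+j+\frac18$ satisfy
$$
v_{m,0}=z+O(e^{-\kappa' m^2}),\qquad v_{m,j+1}=f(v_{m,j})+O(e^{-\kappa' m^2})\quad(0\le j<2m) \tag{18}
$$
for some $\kappa'>0$. One further iteration is followed by the next restart.

If the solution is bounded, (18) gives $v_{m,j}\to f^j(z)$ as $m\to\infty$ for each fixed $j$. Hence $z\in K_c$. This direction needs no restriction on $c$.

Conversely, let $z\in K_c$ and $|c|\le R$, so that $|f^j(z)|\le R$ for all $j$. Take $L=R+1$. Each iteration amplifies the deviation from the true orbit by a factor of at most $2R+1$. During the $m$-th run the deviation is therefore at most $C(2R+1)^{2m+2}e^{-\kappa' m^2}$. For large $m_0$ this is small for all $m\ge m_0$, so $|u|$ and $|v|$ never reach $L$. The last assertion follows because $M\subset\{|c|\le2\}$. ∎

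## 4. Conclusion

The phenomena of CAD sought in [5] can be realized exactly by coupled autonomous polynomial systems, on the plane of the original parameters $(c_1,c_2)$. System (6) has a stable limit cycle precisely on the Mandelbrot cactus, with the correct number of turns on every leaf. It has no other compact invariant set in its working domain. System (17) has the Mandelbrot set and the filled Julia sets as exact domains of bounded motion.

Both systems have a common phase, in agreement with the observation of [5]. Exactness comes from letting this phase slow down. As $c$ approaches the boundary of a leaf, the sum (3) diverges, and by (10) the period of $\Gamma$ in real time tends to infinity. The cycle thus disappears through an infinite period, rather than through a period-multiplying bifurcation, and we do not claim that its multipliers equal those of the map.

The exponents in (6) were chosen to simplify the estimates, and $N_0$ was not computed. Theorem 2 uses the prescribed initial data of the auxiliary variables. It remains open how far the degree and the dimension can be lowered, and whether a similar feedback works for the Rössler oscillators of [5].
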